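\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ori}[1]{\langle #1\rangle}
\newcommand{\s}{{*}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\subset}{\subseteq}

\begin{document}
\title{Hard squares near quarter filling: torsion and extra ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every width $m\geq5$ we compute the integral homology of the independence complex of the $m\times n$ square grid, with free, cylindrical or toroidal boundary conditions, in a range of top degrees whose length grows linearly with $n$. When $4\nmid m$, the cylinder $P_m\times C_n$ has $2$-torsion of unbounded rank, so its independence complex is not a wedge of spheres. On tori of even width we find arbitrarily many more ground states than there are rhombus tilings, which disproves Fendley's tiling formula. The proof lifts the transfer matrix to the Serre functor of an incidence algebra and localizes its trace at the periodic patterns of density $1/4$.
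\end{abstract}
\maketitle

\section{Introduction}

The states of the hard-core model on a graph $G$ are the independent sets of $G$, and they are the faces of the \emph{independence complex} $\ind(G)$. We grade its homology by the number of particles and write
$$H_k(G)=\widetilde H_{k-1}(\ind(G);\Z).$$
The rank of $H_k(G)$ is the number of ground states with $k$ fermions in the supersymmetric lattice model on $G$, and the alternating sum $Z(G)$ of these ranks is the Witten index \cite{HS}. We study the square grids, that is, Cartesian products of paths $P_m$ and cycles $C_m$, where $m$ is the number of vertices.

The Witten index of these grids is remarkably regular \cite{FSE,JonRh,JonCyl,Ada}. Much less is known about the spaces themselves. Their homotopy types have been found for cylinders in which one of the two dimensions is small \cite{Koz,Tha,Ada,Iri}, for rectangles of width at most $6$ \cite{Ada,MW1,MW2}, and for some regions with diagonal boundaries \cite{BLN}. The answer has always been a wedge of spheres, and after the work of Iriye \cite{Iri} it was natural to expect the same of every cylinder. For tori, Fendley conjectured that the number of ground states differs by at most $4$ from the number of Jonsson's rhombus tilings of the torus; see \cite[Eq.~(1)]{HHFS} and \cite{HS}. We show that both expectations fail.

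\begin{theorem}\label{thm:torsion}
Let $m\geq5$, $j\geq1$ and $n\geq150mj$.
\begin{itemize}
\item[a)] If $4\nmid m$, then $H_*(P_m\times C_n)$ has a direct summand $(\Z/2)^j$. In particular, $\ind(P_m\times C_n)$ is not homotopy equivalent to a wedge of spheres.
\item[b)] If $4\mid m$, the same holds for the square grid on the torus $\Z^2/\langle(m,0),(1,n)\rangle$.
\item[c)] If $m$ is even, then $H_*(C_m\times C_n)$ has rank at least $j$.
\end{itemize}
\end{theorem}

For fixed $m$, only finitely many rhombus tilings are invariant under the translation $(m,0)$ \cite{JonRh}. Hence part c) contradicts the tiling formula for every even $m\geq6$ and all large $n$. The counterexamples include tori for which the formula is stated as a theorem in \cite{HS}. Remark~\ref{rem:HS} confirms this discrepancy by an independent argument.

Theorem~\ref{thm:torsion} follows from an exact computation. Let $[e]$ denote a shift up by $e$ degrees. For an even number $r>0$ and an integer $s>r$ define graded groups
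$$\cL_n(r,s)=\bigoplus_{q\in\Z,\ q\leq n/r}L_q,\qquad
\cO_n(r,s)=\bigoplus_{q\in\Z,\ q\leq 2n/r}\Big(\Z\big[n+\lfloor\tfrac{(s-r)q}{2}\rfloor\big]\oplus\Z\big[n+\lceil\tfrac{(s-r)q}{2}\rceil\big]\Big),$$
where, with $e=n+(s-r)q$,
$$L_q=\begin{cases}
\Z^r[e]&\text{if }q=n/r,\\
(\Z/2)[e-1]&\text{if }q<n/r,\ s\text{ is odd and }n+q\text{ is even},\\
\Z[e]\oplus\Z[e-1]&\text{otherwise.}
\end{cases}$$

\begin{theorem}\label{thm:main}
Let $m\geq5$, $n\geq3$, and let $R$ be $P_m$ or $C_m$. In all degrees
$$k\ \geq\ \kappa:=\frac{mn}4-\frac n{60}+\frac m2+3$$
there are isomorphisms
\begin{itemize}
\item[a)] $H_*(R\times C_n)\cong\cL_n(4,m)^{\oplus\alpha}\oplus\cL_n(2,m/2)^{\oplus\beta}$,
\item[b)] $H_*(R\times P_n)\cong\cO_n(4,m)^{\oplus\alpha}\oplus\cO_n(2,m/2)^{\oplus\beta}$,
\end{itemize}
with the following multiplicities.
\begin{center}
\begin{tabular}{c||c|c|c|c|c}
$R$&$P_m$, $m$ odd&$P_m$, $m$ even&$C_m$, $m$ odd&$C_m$, $m\equiv2\bmod4$&$C_m$, $4\mid m$\\\hline
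$(\alpha,\beta)$&$(1,0)$&$(1,1)$&$(0,0)$&$(1,0)$&$(1,2)$
\end{tabular}
\end{center}
\end{theorem}

For $R=P_5$ and $R=P_6$, part b) gives rank $4$ and $6$, respectively, in each degree of the range below the top nonzero one. These ranks, and the top ranks, agree with the results of Matsushita and Wakatsuki \cite{MW1,MW2}. For arbitrary widths, Jonsson \cite{JonCyc} constructed nonzero classes from rhombus tilings. The tilings of density $1/4$ account only for the ranks of the summands $L_{n/r}$. The graphs in Theorem~\ref{thm:torsion}.b) are circulant. See \cite{WL} for recent work on the integral homology of circulant complexes; we do not claim that ours are the first circulant examples with torsion.

In Section~\ref{sect:prereq} we replace the transfer matrix by a functor $T$ whose powers compute the chain complexes of the grids, and we observe that $T$ is a Serre functor. Section~\ref{sect:words} describes its action on \emph{words}, a variant of the patterns of Adamaszek \cite{Ada}. A few periodic words, the \emph{crystals}, produce $m/4$ particles per row. After an example in Section~\ref{sect:example}, we prove in Section~\ref{sect:cost} that everything else can be decomposed into pieces which produce fewer. Section~\ref{sect:crystals} finds the morphisms between crystals, and Section~\ref{sect:proofs} deduces the theorems.

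\section{Prerequisites on the transfer functor}\label{sect:prereq}

From now on $R$ is $P_m$ or $C_m$ with $m\geq5$. Complexes are graded homologically, the Koszul sign rule is in force, and $(-)^\vee=\Hom_\Z(-,\Z)$. For a finite set $\sigma$, let $\ori\sigma$ be the top exterior power of $\Z^\sigma$, placed in degree $|\sigma|$. Then $H_*(G)$ is the homology of $C(G)=\bigoplus\ori\sigma$, where $\sigma$ runs through the independent sets of $G$ and the differential deletes vertices.

Let $\Delta$ be the poset of independent sets of $R$, including $\emptyset$. A \emph{module} is a contravariant functor $F$ from $\Delta$ to abelian groups, or equivalently a module over the integral incidence algebra $A$ of $\Delta$. For $\rho\in\Delta$ define modules $Q_\rho$, $I_\rho$, $J_\rho$ whose value at $\sigma$ is $\Z$ if, respectively,
$$\sigma\subset\rho,\qquad\sigma\supseteq\rho,\qquad\sigma\cap\rho=\emptyset,$$
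and is $0$ otherwise. The maps between nonzero values are identities. The module $Q_\rho$ is projective, and
$$\Hom(Q_\rho,F)=F(\rho),\qquad\RHom(F,I_\rho)=\RHom_\Z(F(\rho),\Z).$$

Every complex of modules $F$ has a natural resolution
$$BF=\bigoplus_{\rho\subset\sigma}\ori{\sigma\setminus\rho}\otimes F(\sigma)\otimes Q_\rho\longrightarrow F,$$
in which a vertex of $\sigma\setminus\rho$ is either deleted from $\sigma$ or, with the opposite sign, added to $\rho$. Indeed, $(BQ_\tau)(\tau')$ is the cellular chain complex of the cube whose corners are the sets between $\tau'$ and $\tau$. Thus $B$ comes from a finite projective bimodule resolution of $A$. In particular, a module with finitely generated free values is \emph{perfect}, that is, quasi-isomorphic to a bounded complex of finitely generated projectives.

If a functor $\Phi$ is given by tensoring with a complex of $A$-bimodules, its \emph{trace} is
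\begin{equation}\label{eq:trace}
\Tr\,\Phi=\bigoplus_{\rho\subset\sigma}\ori{\sigma\setminus\rho}\otimes(\Phi Q_\rho)(\sigma),
\end{equation}
with the analogous differential. This complex computes the Hochschild homology of the bimodule. The trace preserves cones and quasi-isomorphisms of such functors.

\begin{definition}
The \emph{transfer functor} is given by
$$(TF)(\tau)=\bigoplus_{\sigma\in\Delta,\ \sigma\cap\tau=\emptyset}F(\sigma)\otimes\ori\sigma.$$
Its differential combines that of $F$ with the deletion of vertices from $\sigma$.
\end{definition}

The functor $T$ is of the above kind, and it preserves quasi-isomorphisms and exact sequences. On Euler characteristics it acts by the transfer matrix of hard squares at activity $-1$.

\begin{lemma}\label{lem:grid}
For $n\geq3$ we have $C(R\times P_n)\cong(T^nI_\emptyset)(\emptyset)$ and $C(R\times C_n)\simeq\Tr\,T^n$. More generally, let $\theta$ be an automorphism of $R$, acting on modules so that $\theta Q_\rho=Q_{\theta\rho}$. Then $\Tr(T^n\theta)\simeq C(G)$, where $G$ is obtained from $R\times P_n$ by joining the first and last copies of $R$ according to $\theta$.
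\end{lemma}
\begin{proof}
The first formula is immediate from the definition of $T$. Next, $(TQ_\rho)(\tau)$ is the augmented chain complex of the simplex $\rho\setminus\tau$. It is $\Z$ if $\rho\subset\tau$, and acyclic otherwise. Dividing out the acyclic values gives a quasi-isomorphism
\begin{equation}\label{eq:nak}
TQ_\rho\longrightarrow I_\rho,
\end{equation}
natural in $\rho$.

For fixed $\sigma$, the complex $\bigoplus_{\rho\subset\sigma}\ori{\sigma\setminus\rho}\otimes I_\rho$ is acyclic at every $\tau$ which meets $\sigma$. At the other $\tau$ only the term $\rho=\emptyset$ is nonzero. Hence the inclusion of $\ori\sigma\otimes J_\sigma$ into that term is a quasi-isomorphism to the whole complex. These inclusions commute with deleting vertices from $\sigma$, so
$$\Tr(T^n\theta)\simeq\bigoplus_{\rho\subset\sigma}\ori{\sigma\setminus\rho}\otimes(T^{n-1}I_{\theta\rho})(\sigma)\simeq\bigoplus_\sigma\ori\sigma\otimes(T^{n-1}J_{\theta\sigma})(\sigma).$$
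The last complex has one generator for each sequence $\sigma_1,\ldots,\sigma_n=\sigma$ in $\Delta$ with $\sigma_i\cap\sigma_{i+1}=\emptyset$ and $\sigma_1\cap\theta\sigma_n=\emptyset$. Its differential deletes vertices, so it is $C(G)$.
\end{proof}

By \eqref{eq:nak}, $T$ is the derived Nakayama functor of $A$. The next lemma is the usual Serre duality for that functor \cite{Hap}. Iterated Nakayama functors were applied to monomial ideals in \cite{BF}.

\begin{lemma}\label{lem:serre}
The functor $T$ is fully faithful on perfect complexes. For perfect $E,F$ there is a natural isomorphism $\RHom(F,TE)\simeq\RHom(E,F)^\vee$. On homology the pairing has the form $(g,f)\mapsto\tr(gf)$, for maps $\tr:H_0\RHom(E,TE)\to\Z$ which satisfy
\begin{equation}\label{eq:cyclic}
\tr(T(f)g)=(-1)^{|f||g|}\,\tr(gf)
\end{equation}
whenever $f:E\to F$ and $g:F\to TE$ have opposite degrees.
\end{lemma}
\begin{proof}
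We have $\RHom(I_\rho,I_\sigma)=I_\rho(\sigma)^\vee$. This is $\Z$, generated by the natural map, if $\rho\subset\sigma$, and it is $0$ otherwise. So $T$ is fully faithful on the $Q_\rho$, and hence on perfect complexes.

The isomorphism $\Hom(Q_\sigma,I_\rho)\cong\Hom(Q_\rho,Q_\sigma)^\vee$ is natural in both variables. Together with \eqref{eq:nak}, it extends to a natural quasi-isomorphism $\Hom(F,TE)\to\Hom(E,F)^\vee$ for bounded complexes of finitely generated projectives. Define $\tr$ by taking $F=E$ and evaluating at the identity. Both formulas then express naturality.
\end{proof}

\section{Words}\label{sect:words}

A \textbf{word} is a map $w:V(R)\to\{0,1,\s\}$ in which every neighbour of a $1$ is a $0$. The three letters stand for an empty, an occupied and an undecided site. Let $M_w$ be the module with value $\Z$ at those $\sigma\in\Delta$ which contain all the $1$s and none of the $0$s, with identity maps between these values, and with value $0$ elsewhere. For instance, $Q_\rho$ has stars on $\rho$ and zeros elsewhere, while $I_\emptyset$ has only stars.

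We use the following terms.
\begin{itemize}
\item A vertex of $R$ is \textbf{inner} if it has degree $2$, and an \textbf{end} otherwise.
\item A \textbf{block} is a connected component of the set of stars. Blocks of size $1$, $2$, $3$ are \textbf{lone stars}, \textbf{pairs} and \textbf{triples}.
\item A word is \textbf{short} if all its blocks have size at most $2$.
\item A \textbf{chain} is a maximal sequence of lone stars in which consecutive members are at distance $2$.
\end{itemize}

There are two operations on words. They are module versions of the reductions by vertex deletion, leaf removal and square removal in \cite{Ada}.

A \textbf{split} of $w$ at a star $x$ has two children. In the $0$-child $w'$ the letter at $x$ becomes $0$. In the $1$-child $w''$ it becomes $1$, and its neighbours become $0$. There is an exact sequence
\begin{equation}\label{eq:split}
0\to M_{w'}\to M_w\to M_{w''}\to0.
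\end{equation}

A \textbf{step} applies to a short word $w$ and has one child $w^+$. Every lone star becomes $1$, every $0$ not adjacent to a lone star becomes a star, and all remaining letters become $0$. Let $d(w)$ be the number of $1$s of $w$ plus the number of its pairs.

\begin{lemma}\label{lem:step}
If $w$ is short then $TM_w\simeq M_{w^+}[d(w)]$.
\end{lemma}
\begin{proof}
Naturally in $\tau$, the complex $(TM_w)(\tau)$ is a tensor product with one factor for each $1$ and each block of $w$.

A $1$ at $x$ gives $\Z[1]$ if $x\notin\tau$, and $0$ otherwise. A lone star $x$ gives $C(\{x\}\setminus\tau)$. This factor maps quasi-isomorphically onto its quotient which is $\Z$ for $x\in\tau$ and $0$ otherwise. A pair $\{x,y\}$ gives $C(\{x,y\}\setminus\tau)$, which is acyclic if $\tau$ meets the pair. This factor is quasi-isomorphic to its submodule spanned by the cycle $x-y$, of degree $1$, at those $\tau$ which avoid the pair.

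The product is therefore $\Z[d(w)]$ if $\tau$ contains all lone stars and avoids all $1$s and pairs, and $0$ otherwise.
\end{proof}

A \textbf{crystal} is a word of one of the following two kinds. We use the same name for its module.
\begin{itemize}
\item If $R$ is bipartite with colour classes $U,U'$, there are four \emph{alternating} crystals, in which $0$ alternates with $\s$ or with $1$. Their modules are
$$E_0=Q_U,\qquad E_1=I_U,\qquad E_2=Q_{U'},\qquad E_3=I_{U'}.$$
\item A \emph{domino} crystal has no $1$s, and all its maximal runs of equal letters have length $2$.
\end{itemize}
For $R=P_6$ these correspond to the auxiliary graphs $X_n$ and $Y_n$ of \cite{MW2}.

Steps permute the crystals. We write an orbit as $(E_j)_{j\in\Z/r}$, with
\begin{equation}\label{eq:orbit}
TE_j\simeq E_{j+1}[s_j],\qquad s=s_0+\cdots+s_{r-1}.
\end{equation}
The alternating orbit has $(s_0,\ldots,s_3)=(0,|U|,0,|U'|)$ and $(r,s)=(4,m)$. On a domino crystal a step interchanges $0$ and $\s$. So a domino orbit has $\{s_0,s_1\}=\{\lfloor m/4\rfloor,\lceil m/4\rceil\}$ and $(r,s)=(2,m/2)$. In both cases $r$ is even and $s>r$. The numbers of orbits of the two kinds are the $\alpha$ and $\beta$ of Theorem~\ref{thm:main}.

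\begin{definition}
The \emph{weight} of a word is $\omega(w)=3\,|w^{-1}(1)|+|w^{-1}(\s)|$. Passing from $w$ to a child $v$ of a split has \emph{cost} $\omega(w)-\omega(v)$. A step has cost $m+\omega(w)-\omega(w^+)-4d(w)$.
\end{definition}

\begin{lemma}\label{lem:costs}
The costs are as follows.
\begin{itemize}
\item[a)] The $0$-child of a split costs $1$. The $1$-child costs $0$ if the star has two neighbouring stars, and $-1$ if it has exactly one.
\item[b)] If $w$ is short and not a crystal, its step costs the number of chains which contain no end of $R$.
\end{itemize}
\end{lemma}
\begin{proof}
Part a) is immediate. For b), let $w$ have $a$ ones, $\lambda$ lone stars, $p$ pairs and $z$ zeros, of which $z'$ are adjacent to lone stars. The cost is
$$(a+\lambda+2p+z)+(3a+\lambda+2p)-(3\lambda+z-z')-4(a+p)=z'-\lambda.$$
Different chains have disjoint sets of neighbours. Since $w$ is not alternating, no chain closes up around a cycle or contains both ends of a path. So a chain of $i$ stars has $i$ neighbours if it contains an end, and $i+1$ otherwise.
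\end{proof}

A \textbf{decomposition} of $w$ is a finite rooted tree of words with root $w$, in which every internal node undergoes a split or a step. Consider a leaf $v$ reached after $t$ steps, and let $d$ be the sum of the shifts $d(\cdot)$ of those steps. The total cost of the path to $v$, which we call the cost of the leaf, is
\begin{equation}\label{eq:total}
mt+\omega(w)-\omega(v)-4d.
\end{equation}

A split is \textbf{safe} if the star has two neighbouring stars. To \textbf{advance} a word, we split safely until all leaves are short, and then perform a step at each leaf which is not a crystal. By Lemma~\ref{lem:costs}, advancing involves no negative costs.

\section{An example: $m=5$}\label{sect:example}

For $R=P_5$ there is one orbit of crystals:
$$\s0\s0\s\ \to\ 10101\ \to\ 0\s0\s0\ \to\ 01010\ \to\ \s0\s0\s.$$
Its four steps shift the degree by $5$ and have total cost $0$. There are other periodic words. For instance,
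$$0\s\s0\s\ \to\ \s0001\ \to\ 10\s\s0\ \to\ 0\s00\s\ \to\ 01001\ \to\ \s0\s\s0$$
ends at the mirror image of its first word. These five steps shift the degree by only $6$, and the fourth one costs $1$. After $n$ rows this word lags behind the crystals by about $n/20$ degrees. It is such a gap that leaves the crystals in control of the top homology.

Theorem~\ref{thm:main}.a) says that for $\frac{37}{30}n+\frac{11}2\leq k<\frac54n-1$,
$$H_k(P_5\times C_n)\cong\begin{cases}\Z&\text{if $k$ is even,}\\ \Z\oplus\Z/2&\text{if $k$ is odd.}\end{cases}$$
For example, $\widetilde H_{746}(\ind(P_5\times C_{600}))\cong\Z\oplus\Z/2$. We have not tried to optimize the constants.

\section{The cost of avoiding crystals}\label{sect:cost}

Call a word \textbf{$j$-good} if it has a decomposition in which every leaf is reached after at most $j$ steps, and is a crystal or has cost at least $1$.

To \textbf{tidy} $w$ is to replace three consecutive stars by $010$, repeatedly, until we reach a short word $\bar w$. Each replacement is the $1$-child of a safe split, and the other child costs $1$. Hence $w$ is $j$-good if the result of any sequence of such replacements is $j$-good. Moreover, a short word $w$ is $(j+1)$-good if $w^+$ is $j$-good.

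The vertices of $P_m$ are numbered $1,\ldots,m$. Every statement about the beginning of a word also applies to its mirror image.

\begin{lemma}\label{lem:good}
A word is $3$-good in each of the following cases.
\begin{itemize}
\item[a)] It has a lone star at an inner vertex.
\item[b)] It has a block of size at least $4$ which is not all of $R$.
\item[c)] $R$ is a path, and the word begins with a triple, a single $0$ and a pair.
\end{itemize}
\end{lemma}
\begin{proof}
a) Tidying preserves lone stars, so we may assume that the word is short. We are done if it is a crystal or if its step has positive cost. Otherwise the chain of the given star contains an end, and we may assume that the word begins with $\s0\s$.

Perform two steps, tidying after each. The resulting words begin with $101$ and then with $0\s0$. If the chain through vertex $2$ of the last word contains an end, that word is an alternating crystal. If not, the third step has positive cost.

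b) One of the two extreme vertices of the block is inner. Replace the three stars next to it by $010$ and apply a).

c) Split at vertex $3$. The $0$-child costs $1$. The $1$-child costs $-1$ and begins with $\s010\s\s$, where the last two letters form a pair. Advance it three times. In every branch, the second step is applied to a word beginning with $100\s00$, and the third to a word beginning with $0\s01$. Each of these words has a chain consisting of one inner star. So each leaf which is not a crystal costs at least $-1+1+1=1$.
\end{proof}

\begin{proposition}\label{prop:good}
Every word is $15$-good.
\end{proposition}
\begin{proof}
Start with any word $w_0$ and put $w_{t+1}=(\bar w_t)^+$. It suffices to show that one of $w_0,\ldots,w_{11}$ is $4$-good. Suppose that none is.

A short word contains a $0$. After a step, that letter is a star or is adjacent to a $1$. So for $t\geq1$ neither $w_t$ nor $\bar w_t$ consists only of zeros, and for $t\geq2$ the word $w_t$ does not consist only of stars. Lemma~\ref{lem:good} now gives our first claim.

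\smallskip
(1) \emph{For $2\leq t\leq11$, every block of $w_t$ is a pair, a triple, or a lone star at an end. For $3\leq t\leq11$, the word $w_t$ has no $1$ at an inner vertex.}
\smallskip

In particular, for $2\leq t\leq11$ tidying $w_t$ just replaces each triple by $010$. In the next three claims $R$ is a path.

\smallskip
(2) \emph{For $2\leq t\leq8$, the word $w_t$ does not begin with $0\s\s0$.}
\smallskip

Suppose it does. If vertex $5$ is a lone star, then $m=5$ and $w_{t+1}=\s0001$. Otherwise $w_{t+1}$ begins with $\s00$ followed by a pair or a triple. In all cases $\bar w_{t+1}$ begins with $\s00\s\s$ or $\s0001$. In the first case $w_{t+2}$ begins with $10\s0$. In the second, $w_{t+2}$ begins with $10\s\s0$, and $w_{t+3}$ with $0\s0$. Both contradict (1).

\smallskip
(3) \emph{For $3\leq t\leq7$, the word $w_t$ does not begin with a triple.}
\smallskip

Suppose it does. Then $\bar w_t$ begins with $0100$, so $w_{t+1}$ begins with $\s0$ followed by a pair or a triple. A triple would make $w_{t+2}$ begin with $10\s0$. Hence $w_{t+1}$ begins with $\s0\s\s0$, and the mirror image of (2) shows that $m\geq6$.

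Since $w_{t+1}(5)=0$, the letter $\bar w_t(5)$ is a $1$, a $0$ adjacent to a lone star, or a star in a pair. It is not a $1$, by (1) and because $w_t(4)=0$. In the second case $m=6$ and $w_t=\s\s\s00\s$. Then $w_{t+1}=\s0\s\s01$ and $w_{t+2}=1000\s0$, contrary to (1). In the third case $w_t$ is $3$-good by Lemma~\ref{lem:good}.c).

\smallskip
(4) \emph{For $4\leq t\leq8$, the word $w_t$ has no lone star.}
\smallskip

By (1), it suffices to exclude that $w_t$ begins with $\s0$. In that case $\bar w_{t-1}(1)=0$. Vertex $3$ is not a lone star of $\bar w_{t-1}$, so $\bar w_{t-1}(2)$ is a $1$ or a star in a pair. Thus $w_{t-1}$ begins with a triple or with $0\s\s0$, contrary to (3) or (2).

\smallskip
For both paths and cycles, we now know that $w_5,w_6,w_7$ consist of zeros, pairs and triples, and that none of their triples contains an end.

\smallskip
(5) \emph{The words $w_5$ and $w_6$ have no triple.}
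\smallskip

Suppose that $w_t$ has a triple, where $t\in\{5,6\}$. In $\bar w_t$ its centre is a $1$. The maximal run of zeros on either side of this $1$ becomes a block of $w_{t+1}$. So it has length $2$ or $3$, and it has length $2$ if it contains an end. If both runs contain an end, then $w_t=0\s\s\s0$, $w_{t+1}=\s\s0\s\s$ and $w_{t+2}=00\s00$, contrary to (1).

We may therefore assume that the run on the right is followed in $\bar w_t$ by a letter $c$, which is a $1$ or a star in a pair. As $m\geq5$, this letter lies outside our triple. Replace all the other triples of $w_t$ by $010$. Around our triple the word now reads
$$0\s\s\s0c\qquad\text{or}\qquad0\s\s\s00c.$$
Split at the third star in the first case, and at the first star in the second. The $0$-child costs $1$. The $1$-child costs $-1$, is short, and reads
$$0\s010c\qquad\text{or}\qquad010\s00c.$$
Its only lone star is inner, so its step costs $1$. That step turns the $0$ just before $c$ into an inner lone star. We have thus reached a $3$-good word in one step and at total cost $0$. So $w_t$ is $4$-good, a contradiction.

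\smallskip
It follows that $w_5$ and $w_6$ consist of zeros and pairs, and that $w_6$ is obtained from $w_5$ by interchanging $0$ and $\s$. Then $w_5$ is a domino crystal and hence $0$-good, which is the final contradiction.
\end{proof}

\begin{proposition}\label{prop:gap}
For every word $w$ and every $n$, the complex $T^nM_w$ is obtained by finitely many extensions in the derived category from shifts of crystals and from objects $M_v[d]$ with
$$4d\leq mn+\omega(w)-\lfloor n/15\rfloor.$$
\end{proposition}
\begin{proof}
Take a decomposition given by Proposition~\ref{prop:good}. Advance its leaves until each is a crystal or has undergone exactly $15$ steps. Repeat this at the leaves which are not crystals, for $\lfloor n/15\rfloor$ rounds in all, and then advance up to $n$ steps. Every leaf is now a crystal, or is reached after $n$ steps at cost at least $\lfloor n/15\rfloor$. The claim follows from \eqref{eq:split}, Lemma~\ref{lem:step}, \eqref{eq:orbit} and \eqref{eq:total}.
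\end{proof}

\section{Morphisms between crystals}\label{sect:crystals}

The next lemma says that the orbits of crystals are mutually orthogonal \emph{exceptional cycles}, in the sense of Broomhead, Pauksztello and Ploog \cite{BPP}.

\begin{lemma}\label{lem:ext}
The homology of the complexes $\RHom(E,E')$, for crystals $E,E'$, is free. A basis consists of the identities and, in each orbit, of one morphism $a_j:E_j\to E_{j+1}$ of degree $-s_j$ for each $j\in\Z/r$. All composites $a_{j+1}a_j$ vanish.
\end{lemma}
\begin{proof}
Suppose first that $E$ is alternating. Since $T$ is fully faithful, we may assume that $E=Q_U$, so that $\RHom(E,E')=E'(U)$. This is $\Z$ for $E'=Q_U$ and $E'=I_U$, and $0$ for the other two alternating crystals. It is also $0$ for a domino crystal, because $U$ meets any two adjacent zeros. By Serre duality there are no morphisms from domino crystals to alternating ones either.

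Now let $E$ be a domino crystal with $p$ pairs. It has a projective resolution with a term $Q_\rho$ in degree $p-|\rho|$ for each independent set $\rho$ of stars. This is the product, over the pairs $\{x,y\}$, of the complexes $Q_\emptyset\to Q_{\{x\}}\oplus Q_{\{y\}}$.

If $E'$ is also a domino crystal, then $\RHom(E,E')$ is a tensor product of $p$ complexes $\Z^i\to\Z$ in degrees $0$ and $-1$. Here $i$ is the number of stars of $E'$ in the given pair, and the map is onto if $i>0$. For $E'=E$ all $i$ equal $2$, and we get $\Z$. For the other member of the orbit all $i$ equal $0$, and we get $\Z[-p]$. For a different orbit all $i$ equal $1$, and we get $0$.

Finally, $a_{j+1}a_j$ lies in a zero group.
\end{proof}

Fix an orbit. Let $\Phi$ be a composite of copies of $T$ and automorphisms of $R$, and suppose that for some $b$ there are isomorphisms $u_j:E_{j+b}\to\Phi E_j$, of some degrees, for all $j\in\Z/r$. Since $\Phi$ is fully faithful,
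\begin{equation}\label{eq:eps}
\Phi(a_j)\,u_j=\varepsilon_j\,u_{j+1}\,a_{j+b},\qquad\varepsilon_j=\pm1.
\end{equation}
Each $u_j$ is unique up to sign, so $\varepsilon(\Phi)=\prod_j\varepsilon_j$ does not depend on their choice. Composing the isomorphisms shows that $\varepsilon(\Phi\Psi)=\varepsilon(\Phi)\varepsilon(\Psi)$.

\begin{lemma}\label{lem:signs}
We have the following signs.
\begin{itemize}
\item[a)] $\varepsilon(T)=(-1)^s$ on every orbit.
\item[b)] If $4\mid m$ and $\theta$ rotates $C_m$ by one vertex, then $\varepsilon(\theta)=-1$ on the alternating orbit.
\end{itemize}
\end{lemma}
\begin{proof}
a) By Lemma~\ref{lem:serre} we can choose $u_j$ so that $\tr(u_ja_j)=1$. Then \eqref{eq:cyclic} gives $\tr(T(a_j)u_j)=(-1)^{s_j}$, so $\varepsilon_j=(-1)^{s_j}$.

b) We have $\theta E_j=E_{j+2}$. Take $u_j=\mathrm{id}$, $a_2=\theta(a_0)$ and $a_3=\theta(a_1)$. Then $\varepsilon(\theta)$ is the product of the signs by which $\theta^2$ acts on $a_0$ and $a_1$. It fixes the projection $a_0:Q_U\to I_U$. The resolution $BI_U=\bigoplus_{\rho\subset U}\ori{U\setminus\rho}\otimes Q_\rho$ shows that $\RHom(I_U,Q_{U'})=\ori U^\vee$. On this group $\theta^2$ acts by the sign of a cycle of even length $m/2$, which is $-1$.
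\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:torsion}}\label{sect:proofs}

We first separate the contribution of the crystals. This is an explicit instance of localization in Hochschild homology, cf.~\cite{Kel}.

Replace each crystal by a finite resolution by finitely generated projectives. For a complex $F$ form the bar construction
$$\Gamma F=\bigoplus_{\ell\geq0}\ \bigoplus_{X_0,\ldots,X_\ell}\Hom(X_\ell,F)\otimes\Hom(X_{\ell-1},X_\ell)\otimes\cdots\otimes\Hom(X_0,X_1)\otimes X_0\,[\ell],$$
where the $X_i$ run through the crystals. Let $KF$ be the cone of the evaluation map $\Gamma F\to F$. Both $\Gamma$ and $K$ are given by complexes of bimodules, and both preserve quasi-isomorphisms and exact triangles. If $F$ is a crystal, then $KF$ is acyclic, by the usual contraction of the bar construction.

Filtering $\Gamma F$ by $\ell$ gives a spectral sequence, which converges because the filtration is bounded below and exhaustive. All factors except possibly the first have free homology. By the K\"unneth formula, the first page is therefore the same construction applied to homology groups. When computing the second page we may discard the degenerate chains, which have an identity in one of the $\ell$ middle factors. By Lemma~\ref{lem:ext}, the middle factors then form a string of consecutive morphisms
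$$[a_{j+\ell-1}|\cdots|a_j]$$
in a single orbit. We call this the \emph{bar spectral sequence}.

\begin{lemma}\label{lem:local}
Let $\theta$ be an automorphism of $R$. The maps
$$\Tr(\Gamma T^n\theta)\to\Tr(T^n\theta)\qquad\text{and}\qquad(\Gamma T^nI_\emptyset)(\emptyset)\to(T^nI_\emptyset)(\emptyset)$$
induce isomorphisms on homology in all degrees $k\geq\kappa$.
\end{lemma}
\begin{proof}
In the bar spectral sequence for $\Gamma M_v$, the first factor lies in degrees at most $0$, and the last lies in degree $0$. Each $a_j$ contributes $1-s_j$ to the total degree. In a domino orbit these contributions are at most $0$. In the alternating orbit they are alternately $1$ and at most $-1$. Thus $\Gamma M_v$ has homology in degrees at most $1$, and $KM_v$ in degrees at most $2$.

By Proposition~\ref{prop:gap}, the homology of $KT^nM_w$ lies in degrees at most
$$\tfrac14\big(mn+\omega(w)-\lfloor n/15\rfloor\big)+2.$$
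The word of $I_\emptyset$ has weight $m$, and for it this bound is less than $\kappa$. The word of $\theta Q_\rho$ has weight $|\rho|$. In \eqref{eq:trace} we have $|\rho|/4+|\sigma\setminus\rho|\leq|\sigma|\leq(m+1)/2$. So $\Tr(KT^n\theta)$ has homology in degrees at most
$$\tfrac14\big(mn-\lfloor n/15\rfloor\big)+\tfrac{m+1}2+2<\kappa.$$
The cones of both maps therefore have no homology in degrees $k\geq\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.a)]
By Lemmas~\ref{lem:grid} and~\ref{lem:local} it suffices to find the homology of $\Tr(\Gamma\Phi)$ for $\Phi=T^n$. Insert the definition of $\Gamma$ in \eqref{eq:trace}. The factors which involve $\rho$ and $\sigma$ combine to
$$\bigoplus_{\rho\subset\sigma}\ori{\sigma\setminus\rho}\otimes X_0(\sigma)\otimes\Hom(X_\ell,\Phi Q_\rho)=\Hom(X_\ell,\Phi BX_0)\simeq\Hom(X_\ell,\Phi X_0),$$
naturally in $X_0$ and $X_\ell$. Hence $\Tr(\Gamma\Phi)$ is quasi-isomorphic to the Hochschild complex
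$$\bigoplus_{\ell\geq0}\ \bigoplus_{X_0,\ldots,X_\ell}\Hom(X_\ell,\Phi X_0)\otimes\Hom(X_{\ell-1},X_\ell)\otimes\cdots\otimes\Hom(X_0,X_1)\,[\ell].$$
Terms involving more than one orbit are acyclic, so we can treat each orbit separately. We again filter by $\ell$ and discard degenerate chains. What follows is a graded and twisted form of the calculation for algebras with radical square zero \cite{Cib}.

By Lemma~\ref{lem:ext}, a basis of the normalized first page consists of
$$y_j=u_j\,[a_{j+\ell-1}|\cdots|a_j]\quad(\ell\geq0),\qquad z_j=u_ja_{j+\ell-1}\,[a_{j+\ell-2}|\cdots|a_j]\quad(\ell\geq1),$$
where $j\in\Z/r$ and $\ell=n-rq$ with $q\in\Z$. The degree of $u_j$ is $s_j+\cdots+s_{j+n-1}$. So both elements have internal degree $c=sq$, and their total degrees are $e$ and $e-1$, where
$$e=\ell+c=n+(s-r)q.$$

Since $a_{i+1}a_i=0$, the Hochschild differential vanishes on $z_j$, and only its two outer terms survive on $y_j$. The last term carries $a_j$ past factors of total internal degree $c+s_j$ and then applies \eqref{eq:eps}. For $\ell\geq1$ this gives
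$$\partial y_j=z_j-\eta_jz_{j+1},\qquad\eta_j=(-1)^{\ell+1+s_j(c+1)}\varepsilon_j.$$
As $r$ is even,
\begin{equation}\label{eq:monodromy}
\eta:=\prod_{j\in\Z/r}\eta_j=(-1)^{s(c+1)}\varepsilon(\Phi).
\end{equation}
If $\eta=1$, the map $\partial:\Z^r\to\Z^r$ has kernel $\Z$ and cokernel $\Z$. If $\eta=-1$, it is injective with cokernel $\Z/2$. By Lemma~\ref{lem:signs}.a) we have $\eta=(-1)^{s(q+1+n)}$. For $\ell=0$ there are only the $r$ cycles $y_j$. So the part of the second page indexed by $q$ is exactly $L_q$.

A higher differential raises the internal degree, and hence raises $q$. Since $s-r\geq1$, a term with larger $q$ has total degree at least $e$. Differentials lower the total degree, so all higher differentials vanish.

Finally, in each total degree there are at most two nonzero terms. If there are two, the one of higher filtration is a kernel of $\partial$. It is free and is the quotient in the extension, so the extension splits. The orbit therefore contributes $\cL_n(r,s)$.
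\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.b)]
By Lemmas~\ref{lem:grid} and~\ref{lem:local} we must compute the homology of $(\Gamma T^nI_\emptyset)(\emptyset)$. As before we treat one orbit at a time. The group $E_i(\emptyset)$ is $\Z$ for $i\in\{0,r/2\}$, and $0$ for other $i\in\Z/r$. Since $T$ is fully faithful,
$$\RHom(E_j,T^nI_\emptyset)\simeq E_{j-n}(\emptyset)^\vee\,[s_{j-n}+\cdots+s_{j-1}].$$
Hence the bar spectral sequence has one generator for each string $[a_{i+\ell-1}|\cdots|a_i]$ with $i\in\{0,r/2\}$ and $\ell=n-rq/2\geq0$, where $q\in\Z$.

For $q\geq0$ the internal degree of this generator is $s_{i-rq/2}+\cdots+s_{i-1}$. For $q<0$ it is $-(s_i+\cdots+s_{i-rq/2-1})$. The sums of the $s_j$ over successive half-periods alternate between $\lfloor s/2\rfloor$ and $\lceil s/2\rceil$. So the two generators indexed by $q$ have total degrees
$$n+\lfloor(s-r)q/2\rfloor\qquad\text{and}\qquad n+\lceil(s-r)q/2\rceil.$$
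Every differential lowers $\ell$, and thus raises $q$. Since $\lfloor(s-r)(q+1)/2\rfloor\geq\lceil(s-r)q/2\rceil$, all differentials vanish. All terms are free, so the orbit contributes $\cO_n(r,s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
For either kind of orbit we have $s/r=m/4$ and $s-r\leq m-4$. If $n/r-2j\leq q<n/r$, then the assumption $n\geq150mj$ gives
\begin{equation}\label{eq:range}
n+(s-r)q-1\ \geq\ \frac{mn}4-2j(m-4)-1\ \geq\ \kappa.
\end{equation}
There are $2j$ integers $q$ in this interval.

For a), use the alternating orbit if $m$ is odd, and the domino orbit if $m\equiv2\pmod4$. Then $s$ is odd, so $j$ of these values of $q$ contribute a summand $\Z/2$. For c), use the alternating orbit. Now $s$ is even, and each of these values contributes two copies of $\Z$.

For b), let $R=C_m$ and let $\theta$ be the rotation by one vertex. By Lemmas~\ref{lem:grid} and~\ref{lem:local} we can repeat the proof of Theorem~\ref{thm:main}.a) with $\Phi=T^n\theta$. This functor interchanges the two domino orbits, so they contribute nothing.

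On the alternating orbit $\Phi$ shifts indices by $n+2$, and the sequence $s_i$ has period $2$. We get the same generators, now with $\ell=n-4q$ and $c=mq$ for $q\in\frac12+\Z$. By \eqref{eq:monodromy} and Lemma~\ref{lem:signs}, $\eta=-1$ for every $q$. The higher differentials vanish as before. So each $q\in\frac12+\Z$ with $q<n/4$ contributes $\Z/2$ in degree $n+(m-4)q-1$, and \eqref{eq:range} completes the proof.
\end{proof}

\begin{remark}\label{rem:HS}
In \cite[Theorem 1]{HS} the tiling formula is asserted for all tori whose period lattice has a basis $(M,-M)$, $(v_1,v_2)$ with $3\mid v_1+v_2$. The lattice of $C_m\times C_n$ has such a basis whenever $3$ divides $m$ and $n$. By Theorem~\ref{thm:torsion}.c), the assertion cannot hold in that generality.

This can be checked without our methods. A reflection of the second factor of $C_{12}\times C_{2h+1}$ acts on the independence complex with fixed set homeomorphic to $\ind(C_{12}\times P_h)$. By the Lefschetz formula, the rank of $H_*(C_{12}\times C_{2h+1})$ is at least $|Z(C_{12}\times P_h)|$. The function $f_{12}$ in \cite[Table 2]{Ada} gives
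$$\sum_{i\geq0}Z(C_{12}\times P_{3i+1})\,x^i=\frac{2+8x+6x^2+8x^3+2x^4}{(1-x^2)(1+x^3)},$$
which has a double pole at $x=-1$. So the rank of $H_*(C_{12}\times C_{6i+3})$ is unbounded, whereas the number of tilings is bounded.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} says nothing about degrees below $\kappa$. In particular, we do not know whether the rectangles $P_m\times P_n$, or the cylinders $P_m\times C_n$ with $4\mid m$, always give wedges of spheres. The theorem does show that for no $m\geq5$ is there a suspension recurrence in $n$ for $\ind(P_m\times C_n)$ or $\ind(P_m\times P_n)$, of the kind found in \cite{Ada} for $m\leq3$, since the total Betti numbers tend to infinity. It also offers a new test of Thapper's conjecture \cite{Tha} that $H_*(P_m\times C_{2h+1})\cong H_*(P_h\times C_{2m+1})$. If that conjecture holds, then $H_*(P_h\times C_{11})$ has $2$-torsion for all large $h$.
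\end{remark}

\end{document}
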